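# The space of topological instantons on an arbitrary Kähler manifold

Claude

*Autonomous unpublished manuscript*

**Abstract**

Einstein–Hermitian topological instantons are projectively flat unitary connections. Their moduli space is smooth at unobstructed irreducible connections, but in general it is neither normal nor equidimensional. We study its normalisation over any compact Kähler manifold, in any rank, with reducible connections included. We show that the normalisation always has singularities of klt type, and therefore rational singularities. Over a projective manifold, each component underlies a klt Calabi–Yau pair and has a finite cover, unramified in codimension one, which is the product of an abelian variety and a rationally connected variety. The method also shows that the normalised $GL_r$ character variety of every compact Kähler manifold has symplectic singularities.

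## 1. Introduction

Temple-Raston [TR] introduced a topological gauge theory whose Bogomol'nyi equations say that a connection is projectively flat, and interpreted the moduli space of solutions as a space of motions. Using work of Kim [Kim], he found that on a Kähler surface $(M,\Phi)$ the irreducible solutions form a Kähler manifold, provided that
$$\int_M c_1(M)\wedge\Phi\ge 0,\qquad H^2(M,\mathrm{End}^0E)=0 .$$
The first condition fails on every surface of positive Kodaira dimension. We remove both conditions, admit reducible solutions, and allow any dimension.

All moduli spaces in this paper carry their reduced structure. We use the terminology of [KM] for singularities. A normal variety $Y$ is *of klt type* if $(Y,\Delta)$ is klt for some effective $\mathbb Q$-divisor $\Delta$. A finite cover is *quasi-étale* if it is unramified in codimension one.

**Theorem 1.** *Let $(M,\Phi)$ be a compact connected Kähler manifold of dimension $n\ge2$, and $E$ a Hermitian vector bundle on $M$. Let $\mathcal M$ be the moduli space of all Einstein–Hermitian topological instantons on $E$, and $\widetilde{\mathcal M}$ its normalisation.*

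*(a) Near an irreducible instanton, $\mathcal M$ is a finite union of linear subspaces. Over the irreducible locus, $\widetilde{\mathcal M}$ is a Kähler manifold.*

*(b) Near every point, $\widetilde{\mathcal M}$ is analytically isomorphic to a variety of klt type. In particular it has rational singularities and is Cohen–Macaulay.*

*(c) Suppose that $M$ is projective, and let $W$ be a connected component of $\widetilde{\mathcal M}$. There is an effective $\mathbb Q$-divisor $\Delta$ such that $(W,\Delta)$ is klt and $K_W+\Delta\sim_{\mathbb Q}0$. Moreover, there is a finite quasi-étale cover $T\times R\to W$, with $T$ an abelian variety and $R$ rationally connected.*

A normal variety has *symplectic singularities* if its regular locus carries a symplectic form which extends holomorphically to a resolution [Be].

**Theorem 2.** *For every compact Kähler manifold $M$ and every $r$, the normalisation of $\mathrm{Hom}(\pi_1M,GL_r)/\!/GL_r$ has symplectic singularities, locally in the analytic topology. In particular it is Gorenstein with rational singularities.*

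The closest earlier results are these. Nadel [N] and Goldman and Millson [GM] proved that deformation spaces of flat unitary bundles are quadratic cones, and Simpson [Si2, Si3] extended this to semisimple representations. Nadel also showed that compact nonsingular components have non-positive Kodaira dimension. Fujiki [F] constructed the hyperkähler structure on the smooth part of the moduli space of flat bundles. Biswas [Bi] and Arapura [A] studied its symplectic form and Hitchin map in higher dimension.

Verbitsky [V] proved that hyperkähler varieties in his sense, which excludes quotient singularities, are locally unions of linear spaces. Part (a) is an instance of his principle, and we include a short proof because it is needed later. Theorem 2 was known for curves [BeS, Sh, Ti] and for varieties with nilpotent fundamental group [BFG]. To our knowledge parts (b) and (c), and Theorem 2 in general, are new. They extend to arbitrary $M$ the classical picture on a curve, where the moduli space has rational singularities and is covered by the product of the Jacobian and a unirational variety.

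The paper is arranged as follows. Section two adds a Higgs field to the instanton and finds a quaternionic symmetry of the resulting deformation space. Section three turns this symmetry into control of the singularities. Section four realises each component as the only log canonical centre of a pair on a symplectic variety, and proves (c). Section five gives consequences for the space of motions, and examples showing that the statements are sharp.

## 2. Topological instantons and Higgs fields

Let $E$ have rank $r$. The Bogomol'nyi equations of [TR] require a pair of unitary connections to have the same curvature $iF\,I_r$, where $F$ is a real two-form.

**Definition.** *An Einstein–Hermitian topological instanton on $E$ is a unitary connection with curvature $iF\,I_r$, where $F$ is a harmonic $(1,1)$-form.*

These are the diagonal instantons of [TR], without the additional "physical stability" condition, which we do not need. Pairs, each member taken up to gauge, are parametrised by $\mathcal M\times\mathcal M$, which inherits Theorem 1. We may assume that
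$$\mathrm{ch}(E)=r\,e^{c_1(E)/r},\tag{1}$$
since otherwise $\mathcal M$ is empty. By the Kobayashi–Lübke inequality [Ko] and the Donaldson–Uhlenbeck–Yau theorem, $\mathcal M$ is then the moduli space of polystable holomorphic structures on $E$ [BuS]. As a complex space it does not depend on $\Phi$, because a conformal change makes a projectively flat metric Einstein for any Kähler form.

Let $(\bar\partial,\theta)$ be a Higgs structure on $E$, with a metric for which the connection
$$D=D'+D'',\qquad D''=\bar\partial+\theta,\quad D'=\partial+\theta^*,$$
is projectively flat. Instantons are the case $\theta=0$. Such metrics exist for polystable Higgs bundles satisfying (1) [Si1] and for semisimple flat bundles [C].

On $\mathrm{End}\,E$ the operators $D'$ and $D''$ obey the Kähler identities [Si2]. Hence $D$, $D'$ and $D''$ have the same spaces $\mathcal H^k$ of harmonic forms, and $\Lambda\mathcal H^2\subset\mathcal H^0$. The automorphism group $G$ is the group of units of the algebra $\mathcal H^0$. It is connected, and is the complexification of its unitary subgroup $G_u$.

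Put $V=\mathcal H^1$. For $v,w\in V$ and $\gamma,\gamma'\in\mathcal H^2$, define
$$\sigma(v,w)=\int_M\mathrm{tr}(v\wedge w)\wedge\Phi^{n-1},\qquad 
\gamma\cdot\gamma'=\int_M\mathrm{tr}(\gamma\wedge\gamma')\wedge\Phi^{n-2}.\tag{2}$$
Let $\beta(v,w)\in\mathcal H^2$ be the harmonic part of $[v,w]=v\wedge w+w\wedge v$, and let
$$Q=\{v\in V:\beta(v,v)=0\}.$$

For $\eta$ of type $(p,q)$, put $j(s\otimes\eta)=(-1)^{p+1}s^*\otimes\bar\eta$. This is an antilinear isometry which preserves brackets and satisfies $jD''=D'j$ and $jD'=-D''j$. It therefore preserves harmonic forms, and $\beta(jv,jw)=j\beta(v,w)$. On $V$ we have $j^2=-1$. The pointwise Hodge–Riemann relations give
$$i\sigma(v,jv)=c\|v\|^2,\qquad \gamma\cdot j\gamma=-c'\|\gamma\|^2\quad\text{if }\Lambda\gamma=0,\tag{3}$$
with constants $c,c'>0$.

Thus $V$ is a quaternionic Hermitian space. The unit quaternions $Sp(1)$ act on it and commute with $G_u$. For $\xi\in\mathcal H^0$,
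$$\sigma([\xi,v],w)=\int_M\mathrm{tr}\big(\xi\,\beta(v,w)\big)\wedge\Phi^{n-1}.$$
So, up to constants, the complex and real moment maps of $G_u$ are
$$\mu_{\mathbb C}(v)=\Lambda\beta(v,v),\qquad \mu_{\mathbb R}(v)=\Lambda\beta(v,jv).\tag{4}$$
By the Kempf–Ness theorem, $Q/\!/G$ is homeomorphic to $Z/G_u$, where $Z=Q\cap\mu_{\mathbb R}^{-1}(0)$.

**Lemma 3.** *The set $Z$ is invariant under $Sp(1)$.*

*Proof.* A matrix-valued one-form satisfies $\mathrm{tr}(v^4)=0$. Since $[v,v]-\beta(v,v)$ is $D$-exact, Stokes' theorem gives $\beta(v,v)\cdot\beta(v,v)=0$ for all $v\in V$. Polarising, we get
$$\beta(v,v)\cdot\beta(w,w)+2\,\beta(v,w)\cdot\beta(v,w)=0.\tag{5}$$
Let $v\in Z$ and $\gamma=\beta(v,jv)$. Then $j\gamma=-\gamma$, and $\Lambda\gamma=0$ by (4). Taking $w=jv$ in (5) gives $\gamma\cdot j\gamma=0$, so $\gamma=0$ by (3). Also $\beta(jv,jv)=j\beta(v,v)=0$. Hence $\beta$ vanishes identically on the quaternionic line $\mathbb Cv+\mathbb C\,jv$, and this line lies in $Z$. ∎

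We next recall the local models. Near a polystable object, the moduli space is the quotient of the Kuranishi space by $G$. Closed orbits correspond to polystable objects, and their stabilisers to automorphism groups. For Higgs bundles on projective manifolds, and for representations, this is Luna's slice theorem as used in [Si3, §10]. For bundles on Kähler manifolds see [BuS].

The Kuranishi space is the germ of $Q$. We repeat the argument of [GM, N, Si2] to show that it needs flatness only on $\mathrm{End}\,E$. The Kuranishi family is $D''+\alpha$, where
$$\alpha=v+\alpha_2+\alpha_3+\cdots,\qquad \alpha=v-\tfrac12D''^*\mathcal G[\alpha,\alpha],$$
and $\mathcal G$ is the Green operator. Since $D'$ anticommutes with $D''^*$, induction shows that each $\alpha_k$ with $k\ge2$ is $D'$-closed. It is orthogonal to $\mathcal H^1$, so it is $D'$-exact. The obstruction, which is the harmonic part of $[\alpha,\alpha]$, is therefore $\beta(v,v)$. The construction is $G$-equivariant. For representations, replace the pair $(D'',D')$ by $(D,D''-D')$. In both cases the local model is $Q/\!/G$.

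When $\theta=0$ we have $V=U\oplus jU$, where $U=\mathcal H^{0,1}$. Rescaling the Higgs field acts by
$$t(a+\psi)=a+t\psi,\qquad a\in U,\ \psi\in jU.\tag{6}$$
This action preserves $Q$ and commutes with the Kuranishi construction. For $a\in U$, the $(0,2)$-form $a\wedge a$ is $\partial$-closed, hence harmonic. The local model of $\mathcal M$ is thus
$$(Q\cap U)/\!/G,\qquad Q\cap U=\{a\in U:a\wedge a=0\}.\tag{7}$$

## 3. Topological instantons on Kähler manifolds

For the moment, let $V$ be any quaternionic Hermitian representation of a compact group $G_u$, with complexification $G$. Write $\mu=(\mu_{\mathbb R},\mu_{\mathbb C})$, and consider
$$\pi:\mu^{-1}(0)\longrightarrow\mathfrak X=\mu^{-1}(0)/G_u=\mu_{\mathbb C}^{-1}(0)/\!/G .$$
The orbit types divide $\mathfrak X$ into finitely many connected, smooth, locally closed subvarieties. Each stratum $\Sigma$ is hyperkähler, its holomorphic symplectic form $\sigma$ is induced from $V$, and $\pi^{-1}(\Sigma)\to\Sigma$ is a Riemannian submersion [DS, Ma]. The group $Sp(1)$ acts on each stratum by isometries which rotate the sphere of complex structures.

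**Proposition 4.** *Let $Y'\subset\mathfrak X$ be a closed algebraic subset invariant under $Sp(1)$, and let $Y$ be an irreducible component of $Y'$. Then $Y$ is invariant, its general tangent space is quaternionic, and its dimension is even. Its normalisation has symplectic, and in particular canonical Gorenstein, singularities.*

*Proof.* We first prove invariance. Let $Y=Y_1,\dots,Y_s$ be the components of $Y'$. The sets $\pi^{-1}(Y_i)$ are real algebraic, so each real irreducible component of $\pi^{-1}(Y')$ lies in one of them. The connected group $Sp(1)$ acts linearly and preserves each real irreducible component. It follows that a point of $Y$ lying on no other $Y_i$ has its whole orbit in $Y$. Such points are dense in $Y$, so $Y$ is invariant.

Let $\Sigma$ be the stratum meeting $Y$ in a dense open set, and let $Y^\circ$ be the regular locus of $Y\cap\Sigma$. Wherever $Y\cap\Sigma$ is a smooth real submanifold of $\Sigma$, its tangent spaces are complex by continuity, so it is regular there. Hence $Y^\circ$ is invariant under $Sp(1)$. Since $Sp(1)$ rotates the complex structures, the tangent spaces of $Y^\circ$ are complex for all of them. So $\dim Y=2d$ is even, and $\sigma$ is nondegenerate on $Y^\circ$.

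The same reasoning applies to the closed invariant set $Y\setminus Y^\circ$. Its components have even dimension, and so have codimension at least two in $Y$. Therefore $\sigma$ extends to a symplectic form on the regular locus of the normalisation $\widetilde Y$, and $\sigma^d$ trivialises $K_{\widetilde Y}$.

On $Y^\circ$, the measure $|\sigma^d|^2$ is a constant multiple of the Riemannian volume. Over $Y^\circ\cap\pi(\{\|v\|\le C\})$, choose a semialgebraic section of $\pi$. It is smooth outside a set of smaller dimension. Its image is a bounded semialgebraic set of real dimension $4d$, and so has finite $4d$-dimensional volume. As $\pi$ does not increase lengths, $\sigma^d$ is locally square-integrable on $\widetilde Y$.

Consequently $\sigma^d$ has no poles on a resolution. The singularities of $\widetilde Y$ are thus canonical, and hence rational [KM, Theorem 5.22]. On a space with rational singularities, every holomorphic form on the regular locus extends to any resolution [KS]. In particular $\sigma$ extends. ∎

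*Proof of Theorem 2.* If $M$ is a curve, replace it by $M\times\mathbb P^1$. By (4) and Lemma 3, the local model $Q/\!/G$ is a closed invariant subset of $\mathfrak X$. Apply Proposition 4. ∎

**Lemma 5.** *The irreducible components $L_i$ of $Q\cap V^G$ are $j$-invariant linear subspaces. If $\theta=0$, then $L_i=U_i\oplus jU_i$, where $U_i=L_i\cap U$.*

*Proof.* The moment maps vanish on $V^G$, so $Q\cap V^G=Z\cap V^G$ is invariant under $Sp(1)$. By Proposition 4 for the trivial group, the general tangent space of $L_i$ is $j$-invariant. The Gauss map of $L_i$ is then a holomorphic map into the fixed set of an antiholomorphic involution of a Grassmannian, so it is constant. Being a cone, $L_i$ is linear. If $\theta=0$, the connected group acting by (6) preserves $L_i$, and this gives the splitting. ∎

*Proof of Theorem 1(a).* At an irreducible instanton, $G=\mathbb C^*$ acts trivially. By (7) and Lemma 5, $\mathcal M$ is locally $\bigcup U_i$, and $\widetilde{\mathcal M}$ is locally the disjoint union of the $U_i$.

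On each branch the Einstein–Hermitian connections vary smoothly. As in the unobstructed case [Ko, Ch. VII], the fundamental form of the $L^2$ metric is a multiple of the pull-back of the constant form $\int\mathrm{tr}(\delta A\wedge\delta A)\wedge\Phi^{n-1}$ on the space of connections. It is therefore closed. ∎

*Proof of Theorem 1(b).* Let $N$ be a component of $(Q\cap U)/\!/G$, and let $Y$ be a component of $Q/\!/G$ containing it. The action (6) grades the ring $S=\mathbb C[Y]$ in non-negative degrees. Setting $t=0$ retracts $Y$ onto an irreducible subset of $(Q\cap U)/\!/G$ which contains $N$, and so equals $N$. Thus $\mathbb C[N]=S_0$.

The normalisation $\widetilde S$ is also graded, and $(\widetilde S)_0$ is a normal domain, finite over $S_0$. We obtain inclusions
$$\mathbb C[\widetilde N]\subset(\widetilde S)_0\subset\widetilde S .$$
The first is split by the normalised trace, and the second by projection to degree zero. By Lemma 3 and Proposition 4, $\widetilde S$ has canonical singularities.

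For finitely generated $\mathbb C$-algebras, a subring which is a direct summand of a ring of klt type is again of klt type. This is Zhuang's theorem [Z], and the corresponding statement for rational singularities is Boutot's [Bo]. Hence $\widetilde N$ is of klt type. ∎

**Remark.** If $H^2(M,\mathrm{End}^0E)=0$, then the trace-free harmonic form $a\wedge a$ vanishes for every $a\in U$. There is then one branch in (a), and we recover the smoothness statement of [TR].

## 4. Topological instantons on projective manifolds

Now let $M$ be projective, and take $[\Phi]$ to be an ample class. Let $\mathcal D$ be Simpson's quasi-projective moduli space of semistable Higgs sheaves with Chern character (1). The group $\mathbb C^*$ acts on it by rescaling $\theta$. The coefficients of the characteristic polynomial of $\theta$ define the Hitchin map $h=(h_1,\dots,h_s):\mathcal D\to\mathbb C^s$. It is proper [Si3, Theorem 6.11], and each $h_i$ has a positive weight $w_i$.

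Every sheaf in question is an iterated extension of slope-stable Higgs *bundles* whose Chern characters are proportional to (1). For $n=2$, this follows by applying the Bogomolov inequality and the Hodge index theorem to a Jordan–Hölder filtration. For $c_1=0$ it is [Si2, Theorem 2]. In general it follows from [La, Theorems 2.1 and 2.2] by reduction modulo a large prime.

Section two therefore applies at every point of $\mathcal D$. The space $\mathcal M$ is a union of connected components of the projective subvariety $\{\theta=0\}$. Fix an irreducible component $N$ of $\mathcal M$, of dimension $d$. We may assume $d>0$.

**Proposition 6.** *There is a normal quasi-projective $\mathbb C^*$-variety $X$ of dimension $2d$, finite and equivariant over $\mathcal D$, with the following properties.*

1. *$X$ has canonical singularities, and $X_{\rm reg}$ carries an algebraic symplectic form $\sigma$ with $t^*\sigma=t\sigma$.*
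2. *$X$ contains a projective subvariety $W$ which maps finitely and birationally onto $N$.*
3. *Near a general point of $W$ there are analytic coordinates $(y,p)\in\mathbb C^d\times\mathbb C^d$ on $X$ in which $W=\{p=0\}$ and $t(y,p)=(y,tp)$.*

*Proof.* For $x\in\mathcal D$, let $\delta(x)$ be the dimension of the automorphism group of the polystable representative. By the slice theorem, the sets $\mathcal D_k=\{\delta\ge k\}$ are Zariski closed. Let $k$ be the general value of $\delta$ on $N$, and let $X$ be the normalisation of an irreducible component of $\mathcal D_k$ containing $N$. The open subset $X^\circ$ on which $\delta=k$ is dense.

In a local model $Z/G_u$, the function $\delta$ is the dimension of the stabiliser, so it is invariant under $Sp(1)$. Thus Proposition 4 applies to the local models of both $\mathcal D_k$ and $\mathcal D_{k+1}$. It shows that $X$ has canonical singularities. Applied to the intersection of a branch of $X$ with $\mathcal D_{k+1}$, it shows that $X\setminus X^\circ$ has codimension at least two.

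Near a point with $\delta=k$, the set $\mathcal D_k$ is $Q\cap V^G$, because $G$ is connected. By Lemma 5, $X^\circ$ is smooth, and the Kodaira–Spencer map identifies each of its tangent spaces with one of the $j$-invariant spaces $L_i$. By (3), the pairing $\sigma$ of (2) is nondegenerate on $L_i$.

On the hypercohomology of the deformation complex, $\sigma$ is given by cup product, trace and the polarisation. It is therefore algebraic in algebraic families, and such families exist étale locally on $X^\circ$, over the $G$-fixed loci of Luna slices. In a Kuranishi family, $\sigma$ is the pull-back of a constant form by $v\mapsto\alpha(v)$, so it is closed. It pairs $(1,0)$-forms with $(0,1)$-forms, so it has weight one. By the codimension estimate it extends to a symplectic form on $X_{\rm reg}$. This proves 1.

At a general point of $N$, the set $\mathcal M\cap\mathcal D_k=\bigcup U_i$ coincides locally with $N$ and is smooth. By Lemma 5 there is then only one $L_i$, namely $U_1\oplus jU_1$. So $X\to\mathcal D_k$ is an isomorphism near this point, and (6) gives the coordinates in 3. Let $W$ be the closure in $X$ of this open part of $N$. It is finite over $N$, hence projective. ∎

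**Proposition 7.** *The variety $W$ is normal, so that $W=\widetilde N$. It carries an effective $\mathbb Q$-divisor $\Delta$ with $(W,\Delta)$ klt and $K_W+\Delta\sim_{\mathbb Q}0$.*

*Proof.* The form $\Omega=\sigma^d$ trivialises $K_X$ and has weight $d$. The proper map $h$ is not identically zero on $X$. Otherwise $X$ would be compact, and the finite positive number $\int_X|\Omega|^2$ would equal $|t|^{2d}$ times itself for every $t$.

Choose $m\ge2$ divisible by all the $w_i$, and general constants $c_i$. Put
$$f=\sum_i c_ih_i^{md/w_i},\qquad \Theta=\frac1m\,\mathrm{div}f,\qquad \tau=\frac{\Omega^{\otimes m}}{f}.\tag{8}$$
Then $K_X+\Theta\sim_{\mathbb Q}0$, and $\tau$ is invariant under $\mathbb C^*$. A divisor $P$ over $X$ has discrepancy $\frac1m\mathrm{ord}_P\tau$ with respect to $(X,\Theta)$. Outside $h^{-1}(0)$ the terms of $f$ have no common zero, so $(X,\Theta)$ is klt there by Bertini's theorem. Equivalently, $|\tau|^{2/m}$ is locally integrable there.

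We claim that $(X,\Theta)$ is log canonical, and that $W$ is its only log canonical centre. By property 3 the general stabiliser is trivial. Hence some invariant open subset of $X\setminus h^{-1}(0)$ has the form $B^\circ\times\mathbb C^*$. On it
$$\tau=\eta\otimes(dt/t)^{\otimes m},\tag{9}$$
where $\eta$ is a rational $m$-canonical form on $B^\circ$.

The function $\rho=\max_i|h_i|^{1/w_i}$ satisfies $\rho(tx)=|t|\rho(x)$. The shell $\{1\le\rho\le2\}$ is compact and lies in the klt locus, so $|\tau|^{2/m}$ has finite integral over it. The shell meets each orbit in $B^\circ\times\mathbb C^*$ in an annulus whose radii have ratio two. By (9) and Fubini's theorem,
$$\int_{B^\circ}|\eta|^{2/m}<\infty.\tag{10}$$

Choose a smooth projective model $B$ of $B^\circ$ on which $\Delta_B=-\frac1m\mathrm{div}\,\eta$ has simple normal crossings. By (10), all its coefficients are less than one. On $B\times\mathbb P^1$,
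$$-\tfrac1m\mathrm{div}\,\tau=\Delta_B\times\mathbb P^1+B\times\{0\}+B\times\{\infty\}.$$
This divisor has simple normal crossings, and its two components of coefficient one are disjoint. Hence $\frac1m\mathrm{ord}_P\tau>-1$ for every divisorial valuation $P$ other than these two [KM, Corollary 2.31].

The divisor $B\times\{\infty\}$ has no centre on $X$, since the regular function $f$ has a pole along it. The centre of $B\times\{0\}$ is the closure of the set of limits $\lim_{t\to0}tx$ for general $x$. By property 3 this is $W$, which proves the claim.

A quasi-projective log canonical pair is an open subset of a projective one [HX, Corollary 1.2]. Since $W$ is projective, it is a minimal log canonical centre of the larger pair. The subadjunction theorem [FG, Theorem 4.1] states that a minimal centre of a projective log canonical pair is normal, and carries an effective klt boundary $\Delta$ for which $K_W+\Delta$ is $\mathbb Q$-linearly equivalent to the restriction of the log canonical divisor. In our case that restriction is $(K_X+\Theta)|_W\sim_{\mathbb Q}0$. ∎

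*Proof of Theorem 1(c).* It remains to find the cover. By Matsumura and Wang [MW, Theorem 1.3], a projective klt pair with $K_W+\Delta\equiv0$ has a finite quasi-étale cover
$$W'=T\times R\times\prod_i Y_i .$$
Here $T$ is abelian, $R$ is rationally connected, and each $Y_i$ is a possibly singular strict Calabi–Yau or irreducible symplectic variety.

On the regular locus of such a $Y_i$, every holomorphic tensor is parallel for the singular Ricci-flat metric, and the holonomy is the full special unitary or compact symplectic group [GGK]. These groups have no invariants in positive symmetric powers of the standard representation. Writing $\mathcal T$ for the tangent sheaf, we therefore have
$$H^0(Y_{i,\rm reg},\mathrm{Sym}^e\mathcal T)=0\qquad(e>0).\tag{11}$$
We show in three steps that no $Y_i$ occurs.

*Step 1: cotangent coordinates.* Let $\zeta$ be the vector field generating the action, and put $\lambda=\iota_\zeta\sigma$. Then $d\lambda=\sigma$ and $\iota_\zeta\lambda=0$, and $\lambda$ has weight one. In the coordinates of property 3, this forces $\lambda=\sum a_{il}(y)\,p_i\,dy_l$. The matrix $(a_{il})$ is invertible because $\sigma$ is nondegenerate. So, given any coordinates $y$ on $W$, a linear change of the $p_i$ makes $\sigma=\sum dp_i\wedge dy_i$. A regular function $g$ of weight $e$ on $X$ is homogeneous of degree $e$ in $p$. It thus defines a section $s_g$ of $\mathrm{Sym}^e\mathcal T_W$ near a general point of $W$.

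*Step 2: $s_g$ is regular on all of $W_{\rm reg}$.* Any point of $W$ has an invariant affine neighbourhood $\mathrm{Spec}\,S$ in $X$ [Su]. By property 3, $S$ has no elements of negative weight. Its fixed locus is $\mathrm{Spec}\,S_0$, which is irreducible and so equals $W\cap\mathrm{Spec}\,S$.

Since $X$ is normal, $\sigma$ defines a Poisson bracket on $S$. It has degree $-1$, so $\{S_0,S_0\}=0$. For $\phi_1,\dots,\phi_e\in S_0$, consider
$$\{\phi_1,\{\phi_2,\dots\{\phi_e,g\}\dots\}\}\in S_0 .$$
By the Jacobi identity this is symmetric in the $\phi_i$, and it is a derivation in each. It is therefore a regular symmetric tensor on $W_{\rm reg}\cap\mathrm{Spec}\,S$. In the coordinates of Step 1 it equals $\pm e!\,s_g$.

*Step 3: the contradiction.* Suppose that $W'=W_1\times Y_1$. The tensors $s_{h_i}$ pull back to $W'_{\rm reg}$, because the cover is quasi-étale. By (11) they have no components tangent to $Y_1$. Since functions on $Y_{1,\rm reg}$ are constant, they are pulled back from $W_1$.

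Choose coordinates $y=(y',y'')$ adapted to the product, with conjugate coordinates $(p',p'')$. Then $h$ depends only on $(y',p')$. Its fibres contain the $(y'',p'')$ directions, on which $\sigma$ is nonzero.

On the other hand, $\lambda$ extends to a projective resolution $\widehat X\to X$ [KS]. A general fibre of $\widehat X\to h(X)$ is smooth and projective, so the restriction of $\lambda$ to it is closed. Thus $\sigma=d\lambda$ vanishes on the general fibre (compare [Bi, A]). This is a contradiction, and so $W'=T\times R$. ∎

## 5. The space of motions

Theorem 1 restricts the possible spaces of motions over any projective space-time. Let $W$ be a component of $\widetilde{\mathcal M}$.

- The fundamental group of $W$ is virtually abelian. Indeed $R$ is simply connected (see [MW, §2]), and the image of $\pi_1(T\times R)$ has finite index.
- Either $W$ is uniruled, or it has a quasi-étale cover which is an abelian variety.
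- If $W$ contains no reducible instanton, it is smooth by (a). The cover is then étale by purity of the branch locus, and $R$ is a rationally connected manifold.

In particular, a space of motions of real dimension four, the dimension singled out in [TR], is never a surface of general type, a properly elliptic surface or a smooth K3 surface, whatever the rank.

**Remarks.**

1. *Normalisation is necessary, even at irreducible points.* Let $C_1$ be an étale double cover of a curve of genus two, with involution $\iota_1$. Let $C_2$ be a double cover of $\mathbb P^1$ of genus $g\ge1$, with involution $\iota_2$. The surface $M=(C_1\times C_2)/(\iota_1,\iota_2)$ is minimal and has irregularity two. It is elliptic for $g=1$ and of general type for $g\ge2$.

   Take $L\in\mathrm{Pic}^0(C_1)$ with $L\not\cong\iota_1^*L$. Then $L\oplus\iota_1^*L$ descends to an irreducible flat unitary bundle on $M$. The elements of $U$ are
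   $$a=\begin{pmatrix}u+b&w\\ \iota_1^*w&\iota_1^*u-b\end{pmatrix},$$
   where $u\in H^1(\mathcal O_{C_1})=\mathbb C^3$, $w\in H^1(L\otimes\iota_1^*L^{-1})=\mathbb C^2$ and $b\in H^1(\mathcal O_{C_2})=\mathbb C^g$. The equation $a\wedge a=0$ reduces to $b\wedge w=0$, that is, to $b=0$ or $w=0$. So two branches, of dimensions $5$ and $3+g$, meet in dimension three, and $\mathcal M$ is neither normal nor Cohen–Macaulay. The example also shows that in general no formula in the rank and irregularity gives the dimension.

2. *The cover in (c) cannot always be étale.* For the trivial bundle of rank two on an abelian surface, $\widetilde{\mathcal M}=\mathrm{Sym}^2\mathrm{Pic}^0(M)$. This is singular and not uniruled, so none of its étale covers has the form $T\times R$.

3. *"Of klt type" cannot be replaced by "klt".* Let $C_1$ be the curve $y^3=x^9-1$. The group $\mathbb Z/3$ acts on $y$, and splits $H^1(\mathcal O_{C_1})$ into eigenspaces of dimensions two and five for its nontrivial characters. Let it act on an elliptic curve $C_2$ by translations, and put $M=(C_1\times C_2)/(\mathbb Z/3)$.

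   A nontrivial character defines a flat line bundle $L$ on $M$. At $\mathcal O\oplus L$, an element $a\in U$ has diagonal entries $b_1,b_2\in H^1(\mathcal O_{C_2})$ and off-diagonal entries $u\in\mathbb C^2$, $u'\in\mathbb C^5$. We have $a\wedge a=0$ exactly when $b_1=b_2$ or $u=u'=0$. By (7), one branch of $\mathcal M$ is the product of $\mathbb C$ with the variety of $2\times5$ matrices of rank at most one. This is normal but not $\mathbb Q$-Gorenstein.

## 6. Conclusion

Without assumptions on the Kähler manifold or the bundle, the space of topological instantons need not be a manifold. Its normalisation is nevertheless a Kähler manifold over the irreducible locus, and is of klt type everywhere. Over a projective manifold, each component is, up to a quasi-étale cover, the product of an abelian variety and a rationally connected variety.

Our arguments do not address the nilpotent structure of the moduli space, and part (c) uses projectivity. We also leave open whether the factor $R$ can always be chosen of Fano type, as it can for curves.

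## References

[A] Arapura, D.: Higgs bundles, integrability, and holomorphic forms. In *Motives, Polylogarithms and Hodge Theory, Part II*. International Press, 2002.

[Be] Beauville, A.: Symplectic singularities. *Invent. Math.* **139** (2000).

[BeS] Bellamy, G., Schedler, T.: Symplectic resolutions of character varieties. arXiv:1909.12545.

[BFG] Bolognese, B., Felisetti, C., Gross, A., Küronya, A., Nam, G., Ulirsch, M.: P = W conjectures for varieties with nilpotent fundamental group. arXiv:2611.21437.

[Bi] Biswas, I.: A remark on a deformation theory of Green and Lazarsfeld. *J. Reine Angew. Math.* **449** (1994).

[Bo] Boutot, J.-F.: Singularités rationnelles et quotients par les groupes réductifs. *Invent. Math.* **88** (1987).

[BuS] Buchdahl, N., Schumacher, G.: An analytic application of geometric invariant theory, I and II. arXiv:2008.04625, arXiv:2108.03255.

[C] Corlette, K.: Flat $G$-bundles with canonical metrics. *J. Differ. Geom.* **28** (1988).

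[DS] Dancer, A., Swann, A.: The geometry of singular quaternionic Kähler quotients. *Internat. J. Math.* **8** (1997).

[F] Fujiki, A.: Hyperkähler structure on the moduli space of flat bundles. In *Lecture Notes in Math.* **1468**. Springer, 1991.

[FG] Fujino, O., Gongyo, Y.: On canonical bundle formulae and subadjunctions. arXiv:1009.3996.

[GGK] Greb, D., Guenancia, H., Kebekus, S.: Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups. *Geom. Topol.* **23** (2019).

[GM] Goldman, W., Millson, J.: The deformation theory of representations of fundamental groups of compact Kähler manifolds. *Publ. Math. IHÉS* **67** (1988).

[HX] Hacon, C., Xu, C.: Existence of log canonical closures. *Invent. Math.* **192** (2013).

[Kim] Kim, H.J.: Moduli of Hermite–Einstein vector bundles. *Math. Z.* **195** (1987).

[KM] Kollár, J., Mori, S.: *Birational Geometry of Algebraic Varieties*. Cambridge U.P., 1998.

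[Ko] Kobayashi, S.: *Differential Geometry of Complex Vector Bundles*. Princeton U.P., 1987.

[KS] Kebekus, S., Schnell, C.: Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities. *J. Amer. Math. Soc.* **34** (2021).

[La] Langer, A.: Nearby cycles and semipositivity in positive characteristic. arXiv:1902.05745.

[Ma] Mayrand, M.: Stratification of singular hyperkähler quotients. *Complex Manifolds* **9** (2022).

[MW] Matsumura, S., Wang, J.: Structure theorem for projective klt pairs with nef anti-canonical divisor. arXiv:2105.14308.

[N] Nadel, A.M.: Singularities and Kodaira dimension of the moduli space of flat Hermitian–Yang–Mills connections. *Compositio Math.* **67** (1988).

[Sh] Shu, C.: Singularities of character varieties. arXiv:2412.03436.

[Si1] Simpson, C.: Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization. *J. Amer. Math. Soc.* **1** (1988).

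[Si2] Simpson, C.: Higgs bundles and local systems. *Publ. Math. IHÉS* **75** (1992).

[Si3] Simpson, C.: Moduli of representations of the fundamental group of a smooth projective variety II. *Publ. Math. IHÉS* **80** (1994).

[Su] Sumihiro, H.: Equivariant completion. *J. Math. Kyoto Univ.* **14** (1974).

[Ti] Tirelli, A.: Symplectic resolutions for Higgs moduli spaces. arXiv:1701.07468.

[TR] Temple-Raston, M.: Instantons in topological field theories. arXiv:hep-th/9308055.

[V] Verbitsky, M.: Desingularization of singular hyperkähler varieties, I and II. arXiv:alg-geom/9611015, arXiv:alg-geom/9612013.

[Z] Zhuang, Z.: Direct summands of klt singularities. *Invent. Math.* **237** (2024).
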